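# A short proof of the classification of the modular invariants of so(N) at levels at most 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Gannon's classification of the modular invariants of $B_r^{(1)}$ and $D_r^{(1)}$ at levels at most 3. It uses the matrices $S$ and $T$ and no earlier classification result. It also corrects the list: when $r=4k^2$ with $k\ge3$ odd, $D_r^{(1)}$ has eight further invariants at level 2.

## 1. Introduction

Let $N\ge7$ and $r=\lfloor N/2\rfloor$, so that $\mathfrak{so}(N)$ is $B_r$ ($r\ge3$) or $D_r$ ($r\ge4$). Fix a level, and let $S,T$ be the Kac–Peterson matrices, indexed by the integrable highest weights. An *invariant* is a matrix $M$ of nonnegative integers that commutes with $S$ and $T$ and has $M_{00}=1$.

**Previous results.** Gannon classified the invariants at level 1 in [G93] and at levels 2 and 3 in [G, Theorems 2.1–2.4]. Some of the level 2 families had been found by Fuchs, Schellekens and Schweigert [FSS] and by Schellekens [S]. I know of no other proof of the classification.

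At level 2, the proof in [G] computes two commutants by the orbit-sum method of Cappelli, Itzykson and Zuber [CIZ]. It then finds the spinor entries one at a time, separately for $B_r$ and $D_r$. At level 3, it quotes a parity lemma from the $SU(3)$ classification [G96] and the classification of automorphism invariants [GRW], and it leaves $D_7$ to "the usual arguments". A shorter argument for the parity step is in [G99].

**What is new.**

1. *A simpler proof of the whole classification* (Theorems A and B), including the existence of every invariant listed.
   - At level 2, two short Fourier arguments treat $B_r$ and $D_r$ together. They show that an invariant is determined by at most two divisors and a few further entries, which can then be counted.
   - At level 3, the parity step follows by conjugating two roots of unity of coprime orders independently. A tensor factorisation replaces the case analysis of simple currents.

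2. *A correction.* Theorem 2.2(c) of [G], restated in [G01], gives eight exceptional invariants of $D_r$ at level 2 when $r$ is a square and $16\mid r$. The correct condition is that $r$ is an even square. For $r=4$ the eight matrices appear elsewhere in Gannon's list, through triality. For $r=36,100,196,\dots$ they are missing from it, and I have not found them in the literature. In all other cases our lists agree with his (Section 5).

## 2. Preliminaries

Write $e(x)=\exp(2\pi ix)$, and let $\chi_\lambda$ be the basis vector of the weight $\lambda$. Normalise $T=\operatorname{diag}(\theta_\lambda)$ by $\theta_0=1$, and call $\theta_\lambda$ the *twist*. Commuting with $T$ means that $M_{\lambda\mu}=0$ unless $\theta_\lambda=\theta_\mu$. We use the following standard properties [K, CG].

- **(F1)** $S$ is symmetric and unitary, and $S_{0\lambda}>0$. The matrix $S^2$ commutes with $T$ and is proportional to $(ST)^3$. We put $\operatorname{qd}(\lambda)=S_{0\lambda}/S_{00}$.
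- **(F2)** The group $G$ of simple currents permutes the weights, and
$$S_{g\lambda,\mu}=\kappa_g(\mu)S_{\lambda\mu},\qquad \theta_{g\lambda}=\theta_{g0}\,\theta_\lambda\,\overline{\kappa_g(\lambda)}.$$
Here $\kappa$ is a perfect pairing of $G$ with the weight lattice modulo the root lattice.
- **(F3)** For each Galois automorphism $\sigma$, we have $\sigma(S)=Q_\sigma S$ for a signed permutation matrix $Q_\sigma$.

We identify $g\in G$ with the weight $g0$. Thus $G=\{0,J\}$ for odd $N$ and $G=\{0,J,J_+,J_-\}$ for even $N$, where $J,J_+,J_-$ are the level times $\Lambda_1,\Lambda_r,\Lambda_{r-1}$. A weight is a *tensor* if $\kappa_J=1$ and a *spinor* if $\kappa_J=-1$.

For even $N$, let $C$ be the invariant given by the diagram symmetry $\Lambda_{r-1}\leftrightarrow\Lambda_r$. For odd $N$, put $C=I$. The transpose $M^{\mathsf t}$ of an invariant is an invariant.

The next lemma is well known and is due to Gannon, Schellekens, and Ruelle–Thiran–Weyers (see [G99, §2]). We include the proof.

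**Lemma 1.** *Let $M$ be an invariant.*

(a) *The block of $M$ on $G\times G$ is the indicator function of a subgroup $L$. If $(g,g')\in L$, then $\kappa_g(\lambda)=\kappa_{g'}(\mu)$ whenever $M_{\lambda\mu}\ne0$, and $M_{g\lambda,g'\mu}=M_{\lambda\mu}$ for all $\lambda,\mu$.*

(b) *If $M\chi_0=M^{\mathsf t}\chi_0=\chi_0$, then $M$ is a permutation matrix.*

(c) *If $M_{\lambda0}\ne0$, then all Galois conjugates of $\operatorname{qd}(\lambda)$ are positive.*

*Proof.* (a) From $M=SMS^*$ we get
$$M_{g\lambda,g'\mu}=\sum_{\alpha,\beta}\kappa_g(\alpha)\overline{\kappa_{g'}(\beta)}\;S_{\lambda\alpha}M_{\alpha\beta}\overline{S_{\mu\beta}}.\tag{1}$$
For $\lambda=\mu=0$ this is an average of roots of unity, with nonnegative weights of total $M_{00}=1$. So the integer $M_{gg'}$ is $0$ or $1$, and it is $1$ exactly when $\kappa_g(\alpha)=\kappa_{g'}(\beta)$ on the support of $M$. This condition defines a subgroup, and (1) gives the last claim.

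(b) Both $M$ and $M^{\mathsf t}$ fix the positive vector $S\chi_0$, so $M$ has no zero column. The nonnegative matrix $M^{\mathsf t}M$ has diagonal entries at least $1$ and fixes a positive vector. Hence $M^{\mathsf t}M=I$.

(c) The rational matrix $M$ commutes with $\sigma(S)$, so $M=Q_\sigma MQ_\sigma^{\mathsf t}$. As $M\ge0$, rows $\lambda$ and $0$ of $Q_\sigma$ have the same sign. These are the signs of $\sigma(S_{\lambda0})$ and $\sigma(S_{00})$. ∎

## 3. Level 2

### 3.1 The data

Each tensor has an integer *label* $a$ with $0\le a\le N/2$. The weights $0,J$ have label $0$. For even $N$, the weights $J_\pm$ have label $r$. For $0<a<N/2$ there is one tensor with label $a$, the highest weight of $\bigwedge^a\mathbb C^N$, and we write $\chi_a$ for its basis vector. The spinors are $\sigma_+=\Lambda_r$ and $J\sigma_+$, and for even $N$ also $\sigma_-=\Lambda_{r-1}$ and $J\sigma_-$.

Define vectors $w_a$, for $a\in\mathbb Z/N$, and $u,u'$ by
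$$w_{\pm a}=\chi_a\quad(0<a<N/2),\qquad w_0=\chi_0+\chi_J,\qquad u=\chi_0-\chi_J,$$
and, for even $N$ only, $w_r=\chi_{J_+}+\chi_{J_-}$ and $u'=\chi_{J_+}-\chi_{J_-}$.

The entries of $S$ and $T$ are known ([KW]; they are tabulated in [G, (4.1), (4.7)]). In this basis they give
$$Sw_a=\frac1{\sqrt N}\sum_{b\bmod N}e\Big(\frac{ab}N\Big)w_b,\qquad \theta_a=e\Big(\frac{a(N-a)}{2N}\Big),\qquad \theta_{\sigma_\pm}=-\theta_{J\sigma_\pm}=\vartheta:=e\Big(\frac{N-1}{16}\Big).\tag{2}$$

The spinor entries of $S$ are needed only when $N$ is odd or $8\mid N$. Call a real matrix with three columns $(p,q,q')$ a *triple* if its columns have $T$-eigenvalues $1,\vartheta,-\vartheta$ and
$$Sp=\frac{q+q'}{\sqrt2},\qquad S(q+q')=\sqrt2\,p,\qquad S(q-q')=q-q'.$$
The same tables say that the following are triples:
$$\big(u/\sqrt2,\ \chi_{\sigma_+},\ \chi_{J\sigma_+}\big)\quad(N\text{ odd}),\qquad \Phi_\pm=\big(p_\pm,\ \chi_{\sigma_\pm},\ \chi_{J\sigma_\pm}\big),\ \ p_\pm=\tfrac12(u\pm u')\quad(8\mid N).\tag{3}$$
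If $\Phi,\Phi'$ are triples, then $\Phi'\Phi^{\mathsf t}$ commutes with $S$ and $T$, since these act on both triples by the same unitary $3\times3$ matrices.

### 3.2 The list

Put $m=N$ for odd $N$ and $m=N/2$ for even $N$. For $d\mid m$, let
$$H_d=\{(x+y,\,x-y):\ d\mid x,\ (m/d)\mid y\}\subset(\mathbb Z/N)^2.$$
Changing the sign of either coordinate turns $H_d$ into $H_{m/d}$. Call $d$ *bi-even* if $d$ and $m/d$ are both even. For even $N$, the group $H_d$ always contains $(r,r)$. It contains $(0,r)$ and $(r,0)$ exactly when $d$ is bi-even.

Let $F_d$ be the matrix with zero spinor rows and columns, whose entry at tensors $\lambda,\mu$ with labels $a,b$ is
$$(F_d)_{\lambda\mu}=\omega_\lambda\omega_\mu\,(1_{H_d}+1_{H_{m/d}})(a,b).$$
Here $\omega=\frac12$ on $G$ and $\omega=1$ elsewhere. In particular $F_1$ is the orthogonal projection onto $U=\operatorname{span}\{w_a\}$. Put
$$A_d=\begin{cases}F_d+2\Phi_+\Phi_+^{\mathsf t}&\text{if $d$ is bi-even},\\ F_d+I-F_1&\text{otherwise.}\end{cases}$$

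Call $N$ *special* if $m=s^2$ with $s\equiv N\pmod 2$. There are two kinds of special $N$.

- If $N=s^2$ is odd, then $\vartheta=\pm1$. Let $\tau$ be the spinor with twist $1$, and put
$$\alpha=\sum_{a\bmod N,\ s\mid a}w_a,\qquad \beta=\tfrac12(\alpha+u)+\chi_\tau.$$
- If $N=8k^2$, so that $s=2k$, put $v_j=\frac12\sum w_a$, summed over the $a\bmod N$ with $a\equiv jk\pmod{8k}$. Let $\delta$ be the sign of $(-1)^k$, and put
$$\Phi_0=(v_0-v_4,\ 2v_1,\ 2v_3),\qquad E=\tfrac12F_s+\Phi_0\Phi_+^{\mathsf t}+\Phi_+\Phi_0^{\mathsf t}+\Phi_\delta\Phi_\delta^{\mathsf t}.$$

**Theorem A.** *The invariants at level 2 are exactly the following, where $i,j\in\{0,1\}$.*

(a) *$C^iA_dC^j$, for $d\mid m$.*

(b) *$F_d+F_{d'}$, for divisors $d,d'$ of $m$ that are both bi-even or both not.*

(c) *If $N=s^2$ is odd, the four matrices $A_s-(\alpha-\beta)(\alpha-\beta)^{\mathsf t}$, $\ \beta\beta^{\mathsf t}$, $\ \beta\alpha^{\mathsf t}$, $\ \alpha\beta^{\mathsf t}$.*

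(d) *If $N=8k^2$, the eight matrices $C^iEC^j$, $\ 2C^iEF_1$, $\ 2F_1EC^j$.*

### 3.3 Two Fourier lemmas

In this subsection $M$ is any matrix commuting with $S$ and $T$. Following [G], we *unfold* it to the function $f(a,b)=w_a^{\mathsf t}Mw_b$ on $(\mathbb Z/N)^2$.

**Lemma 2.** *We have $f=\sum_{d\mid m}c_d1_{H_d}$, where $c_d=c_{m/d}=f(d+m/d,\,d-m/d)$. Conversely, every $F_d$ commutes with $S$ and $T$.*

This basis is known; see [G, Lemmas 4.1, 4.2] and, in the coordinates used below, [B]. We obtain it from the classical partial Fourier transform.

*Proof.* By (2), the block $F_1MF_1$ commutes with $T$ and $S$ precisely when
$$f(a,b)=0\ \text{ unless }\theta_a=\theta_b,\qquad f(a,b)=\frac1N\sum_{a',b'}e\Big(\frac{aa'-bb'}N\Big)f(a',b').$$
For even $N$, the first condition forces $a\equiv b\pmod 2$ on the support. So for every $N$ the support consists of points $(x+y,x-y)$, and such a point determines $x,y$ modulo $m$.

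Put $\phi(x,y)=f(x+y,x-y)$ and $\zeta=e(2/N)$, a primitive $m$th root of unity. The Fourier kernel becomes $\zeta^{xy'+x'y}$, and $\theta_{x+y}/\theta_{x-y}=\zeta^{-xy}$. The two conditions therefore say that $\phi$ is a function on $(\mathbb Z/m)^2$ with
$$\phi(x,y)=0\ \text{ unless }m\mid xy,\qquad \phi(x,y)=\frac1m\sum_{x',y'\bmod m}\zeta^{xy'+x'y}\phi(x',y').\tag{4}$$
In terms of $\Psi(x,z)=\sum_{y\bmod m}\zeta^{-yz}\phi(x,y)$, they read
$$\Psi(x,z+x)=\Psi(x,z),\qquad \Psi(x,z)=\Psi(z,-x).$$
By Euclid's algorithm, $\Psi(x,z)$ depends only on $\gcd(x,z,m)$. So the dimension of the solution space of (4) is at most the number of divisors of $m$.

The indicator function of $d\mathbb Z\times(m/d)\mathbb Z$ solves (4). For $d'\mid m$, its value at $(d',m/d')$ is $1$ if $d'=d$ and $0$ otherwise. These functions thus form a basis, with the stated coefficients. Finally, $f(a,-b)=f(a,b)$ gives $c_d=c_{m/d}$. The converse holds because $F_d=F_1F_dF_1$ unfolds to $1_{H_d}+1_{H_{m/d}}$. ∎

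Let $W_0$ be the span of $u$ (for odd $N$) or of $u,u'$ (for even $N$). By (F2), $SW_0$ consists of $J$-even vectors supported on spinors, and by dimension it contains all of them. By (2), $T$ maps these onto the $J$-odd vectors supported on spinors. Hence
$$U^\perp=W_0\oplus SW_0\oplus TSW_0.\tag{5}$$

**Lemma 3.** *Let $z\in W_0$ and $f_z(b)=z^{\mathsf t}Mw_b$. If $f_z\ne0$, then $N$ is special, $f_z$ is supported on the multiples of $N/s$, and*
$$f_z(b+N/s)=(-1)^{N-1}f_z(b).\tag{6}$$
*In particular, $f_z(0)=0$ implies $f_z=0$.*

*Proof.* Let $s$ be the least positive integer with $m\mid s^2$. Then $m\mid x^2$ if and only if $s\mid x$.

By (2), the Fourier transform of $f_z$ is $a\mapsto(Sz)^{\mathsf t}Mw_a$. Since $Sz$ is supported on spinors, each $a$ in the support of this transform has $\theta_a^2=\vartheta^2$. That is, $8a^2/N$ is an integer congruent to $1-N$ modulo $8$.

For odd $N$ this gives $s\mid a$. For even $N$ it says that $(2a)^2/m$ is odd, so $2a$ is an odd multiple of $s$, $s$ is even and $4\mid m$. In both cases $e(a/s)=(-1)^{N-1}$, and Fourier inversion gives (6).

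Next, $Tz=z$, because for even $N$ we have $\theta_r=e(m/4)=1$. So $f_z(b)\ne0$ forces $\theta_b=1$, which by (2) makes $b$ a multiple of $sN/m$. By (6), $sN/m$ divides $N/s$. Hence $s^2\mid m$, so $m=s^2$ and $sN/m=N/s$. ∎

**Corollary 4.** *$M$ is determined by $f$, by its block on $G\times G$ and, if $N$ is odd, by the numbers $u^{\mathsf t}M\chi_\mu$ for spinors $\mu$.*

*Proof.* By linearity, suppose these data vanish, and let $z\in W_0$. Then $z^{\mathsf t}M$ vanishes on $W_0$, and it vanishes on $U$ by Lemma 3. It also vanishes on spinors. For odd $N$ this is assumed. For even $N$, the twists on $G$ are fourth roots of unity, while spinor twists have order 16.

So $M^{\mathsf t}$ kills $W_0$, and by (5) it kills $U^\perp$. Lemma 3 for $M^{\mathsf t}$ shows that $F_1M$ kills $W_0$, and hence $U^\perp$. Therefore $M=F_1MF_1$, which is zero because $f=0$. ∎

### 3.4 Proof of Theorem A: existence

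*Types (a) and (b).* These commute with $S$ and $T$ by Lemma 2 and (3). The functions $1_{H_d}$ and $1_{H_{m/d}}$ agree when either argument is $0$ or $N/2$. So $F_d$ has integer entries outside $G\times G$. On $G\times G$, it is constantly $\frac12$ if $d$ is bi-even, and equals $F_1$ otherwise. As $2p_+p_+^{\mathsf t}$ has entries $\pm\frac12$ there, all the matrices in (a) and (b) are invariants. They have $M_{JJ}=1$.

*Type (c).* By (2) and (3), $S$ and $T$ fix $\alpha$ and $u+2\chi_\tau$, and hence $\beta$. The vectors $\alpha_\pm=\frac12(\alpha\pm u)$ are nonnegative and integral, and the first matrix equals
$$\alpha_+\alpha_+^{\mathsf t}+\alpha_-\chi_\tau^{\mathsf t}+\chi_\tau\alpha_-^{\mathsf t}+\chi_{J\tau}\chi_{J\tau}^{\mathsf t}.$$
So we have four distinct invariants with $M_{JJ}=0$.

*Type (d).* We have $v_{-j}=v_j$, and (2) gives
$$Sv_j=\frac1{\sqrt8}\sum_{l\bmod8}e(jl/8)\,v_l,\qquad Tv_j=e(jk/2-j^2/16)\,v_j.$$
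Since $\vartheta=e(k/2-1/16)$, it follows that $\Phi_0$ is a triple. So $E$ commutes with $S$ and $T$.

Put $v=v_0+v_4$ and $p_0=v_0-v_4$. Then $\frac12F_s=vv^{\mathsf t}+(2v_2)(2v_2)^{\mathsf t}$. All terms of $E$ are visibly nonnegative and integral except
$$vv^{\mathsf t}+p_0p_+^{\mathsf t}+p_+p_0^{\mathsf t}+p_\delta p_\delta^{\mathsf t}.$$
This matrix is supported on the tensors whose labels are multiples of $4k$. There its entry is $1$ if neither index is in $G$, and $\frac12\pm\frac12$ if exactly one is.

On $G\cong(\mathbb Z/2)^2$, the vectors $2v,2p_0,2p_+,2p_\delta$ restrict to characters $1,\varphi,\psi,\varphi\psi$, with $\varphi(J)=1$ and $\psi(J)=-1$. Hence
$$E_{gg'}=\tfrac14\big(1+\varphi(g)\psi(g')\big)\big(1+\psi(g)\varphi(g')\big)\in\{0,1\}.$$
In particular $E_{00}=1$ and $E_{0J}=E_{J0}=E_{JJ}=0$. So all eight matrices are invariants with $M_{JJ}=0$. They are distinguished by which row $\sigma_\pm$ (if any) has a nonzero entry at a tensor, and which column $\sigma_\pm$ (if any) does.

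### 3.5 Proof of Theorem A: completeness

Let $M$ be an invariant, let $L$ be its group from Lemma 1(a), and put $K=L\cap\{0,J\}^2$. The coefficients $c_d$ of Lemma 2 are nonnegative integers, and
$$\sum_{d\mid m}c_d=f(0,0)=|K|\in\{1,2,4\}.\tag{7}$$
For even $N$, the cosets of $\{0,J\}^2$ in $G^2$ are indexed by the labels $(a,b)\in\{0,r\}^2$. The group $L$ meets such a coset in $f(a,b)$ points, and this number must be $0$ or $|K|$.

**Case 1: $M_{JJ}=1$.** By Lemma 1(a), $M$ has no nonzero entry between a tensor and a spinor. So by Corollary 4 it is determined by $f$ and $L$. For odd $N$, note that $L=K$.

If $|K|=4$, then (7) and $c_d=c_{m/d}$ show that $f$ is the unfolding of some $F_d+F_{d'}$. For even $N$, the condition $f(0,r)\in\{0,4\}$ says that $d,d'$ are both bi-even or both not, and $f$ determines $L$. So $M=F_d+F_{d'}$.

If $|K|=2$, then $f$ is the unfolding of some $F_d$. For odd $N$ this gives $M=A_d$. For even $N$, the group $L$ is generated by $(J,J)$ together with

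- one element $(J_+,J_\pm)$, if $d$ is not bi-even;
- one element $(J_\pm,0)$ and one element $(0,J_\pm)$, if $d$ is bi-even.

These are the groups of the matrices $C^iA_dC^j$. So $M$ is of type (a).

**Case 2: $M_{JJ}=0$.** It suffices to show that $N$ is special and that there are at most four such $M$ for odd $N$, and at most eight for even $N$.

After transposing if necessary, $K$ is trivial or generated by $(0,J)$. Then $f_u(0)=|K|$, so $N$ is special by Lemma 3. The point $(0,2s)$ lies in $H_d$ only for $d=s$. So $M\ge0$ and (6) give
$$c_s=f(0,2s)\ge|f_u(2s)|=|K|.$$
By (7), $f=|K|\,1_{H_s}$.

*Let $N$ be odd.* Given $K$, Corollary 4 leaves only $M_{0\tau}-M_{J\tau}$ to be determined. By (2), (3) and Lemma 3 for $M^{\mathsf t}$,
$$M_{0\tau}+M_{J\tau}=w_0^{\mathsf t}MSu=\frac1s\sum_{a\bmod N}w_a^{\mathsf t}Mu=w_0^{\mathsf t}Mu=2-|K|.$$
This leaves two possibilities if $|K|=1$, and one if $|K|=2$. Counting the transpose of the last, there are at most four.

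*Let $N=8k^2$.* By Corollary 4, $M$ is determined by $L$. As $s$ is bi-even, $L$ meets every coset of $\{0,J\}^2$, so $G^2/L\cong\{0,J\}^2/K$. Hence there is a character $\psi\otimes\varphi$ of $G^2$, trivial on $L$, with $\psi(J)=-1$ and $\varphi(J)=1$.

As vectors supported on $G$, we have $\psi\in\{u+u',u-u'\}$ and $\varphi\in\{w_0+w_r,w_0-w_r\}$. Now $\psi^{\mathsf t}M\varphi=|L|\ne0$, while (6) gives $f_\psi(r)=(-1)^kf_\psi(0)$. So $\varphi=w_0+(-1)^kw_r$, and there are only two choices for $\psi\otimes\varphi$.

If $|K|=2$, then $L$ is the kernel of this character. This gives at most two invariants and their two transposes. If $|K|=1$, the same argument applies to $M^{\mathsf t}$, and $L$ is the intersection of the two kernels. This gives at most four more. ∎

## 4. Levels 1 and 3

### 4.1 The data and the list

At level 3 put $n=N+1$, $h=2n$ and $[a]=\sin(\pi a/h)/\sin(\pi/h)$. For $j<N/2$, let $\gamma^j$ be the highest weight of $\bigwedge^j\mathbb C^N$. Let $X$ be the set of all weights if $N$ is odd, and the set of weights in the root lattice if $N$ is even.

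The table lists the elements of $X$ and gives each a *label* $a$.

| $N$ | weight | label | $\operatorname{qd}$ |
|---|---|---|---|
| any | $x_a=J^j\gamma^j$ | $a=2j+1<n$ | $[a]$ |
| even | $z_+=J^r(2\Lambda_r),\ z_-=J^r(2\Lambda_{r-1})$ | $a=n$ | $[n]/2$ |
| odd | $x_a=Jx_{h-a}$ | $a$ odd, $n<a<h$ | $[a]$ |
| odd | $y_a=\gamma^{(n-a)/2}+\Lambda_r$ | $a$ even, $0<a<n$ | $\sqrt2\,[a]$ |
| odd | $z_+=\Lambda_r,\ z_-=J\Lambda_r$ | $a=n$ | $[n]/\sqrt2$ |

Thus $x_1=0$, tensors have odd labels and spinors have even labels. The twist of a tensor is $e\big((1-a^2)/4h\big)$, and that of a spinor is $e\big(3N/16+(1-a^2)/4h\big)$. These are the usual Weyl and Casimir formulas (compare [G, (5.1)–(5.3)]).

We also need the following instance of level–rank duality. If $\lambda\in X$ has label $a$ and $b<n$ is odd, then
$$\frac{S_{x_b\lambda}}{S_{0\lambda}}=\frac{\sin(\pi ab/h)}{\sin(\pi a/h)}.\tag{8}$$
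Indeed, by the Kac–Peterson formula and (F2), the left side is the coefficient of $t^{(b-1)/2}$ in $\det(1+\kappa_J(\lambda)\,tR)$, where $R=\exp(2\pi i(\lambda+\rho)/n)\in SO(N)$. After applying $J$ or $C$ if necessary, the coordinates of $\lambda+\rho$ are all but one of the integers, or all but one of the half-odd integers, in $[0,n/2]$. The omitted one is $(n-a)/2$ for a tensor and $a/2$ for a spinor. So the determinant is $(1\pm t^n)(1+t)/(1-2t\cos(2\pi a/h)+t^2)$, and expanding gives (8).

For even $N$ and odd level, each weight is uniquely $gx$ with $g\in G$ and $x$ in the root lattice. So (F2) gives
$$S=S_G\otimes S_X,\qquad T=T_G\otimes T_X,\qquad (S_G)_{gg'}=\tfrac12\kappa_g(g'),\qquad T_G=\operatorname{diag}(1,-1,\varepsilon,\varepsilon).\tag{9}$$
At level 3, $\varepsilon=e(3r/8)$. At level 1, $\varepsilon=e(r/8)$ and the second factor is trivial. Both factors inherit (F1). So Lemma 1(b) holds for each factor, and Lemma 1(a) holds for the first.

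Let $\mathcal Z$ consist of the following matrices on $G$:

- the identity and the transposition $J_+\leftrightarrow J_-$;
- if $r\equiv4\pmod8$, also the other four permutations of $J,J_+,J_-$;
- if $8\mid r$, also the indicator functions of the four groups $\{0,J_\pm\}\times\{0,J_\pm\}$.

Let $\Pi$ be the transposition $z_+\leftrightarrow z_-$ of $X$. For $N=14$, put $\mathcal E=u_1u_1^{\mathsf t}+u_2u_2^{\mathsf t}$, where $u_1=\chi_{x_1}+\chi_{x_{11}}$ and $u_2=\chi_{x_7}+\chi_{x_{13}}$.

**Theorem B.**

(a) *For odd $N$, the only invariant at level 1 is $I$. The invariants at level 3 are $I$ and $\Pi$.*

(b) *For even $N$, the invariants at level 1 are the elements of $\mathcal Z$. The invariants at level 3 are the matrices $Z\otimes Y$ with $Z\in\mathcal Z$, where $Y$ is $I$ or $\Pi$, or any permutation of $x_3,z_+,z_-$ if $N=8$, or $\mathcal E$ if $N=14$.*

### 4.2 The weights that can couple to the vacuum

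**Lemma 5.** *At level 3, let $0\ne\lambda\in X$ have twist $1$, and suppose all conjugates of $\operatorname{qd}(\lambda)$ are positive. Then $N=14$ and $\lambda=x_{11}$.*

*Proof.* Let $a$ be the label of $\lambda$. As in [G99], we start from
$$2\sin^2(\pi/h)\,[a]=\operatorname{Re}\,e\Big(\frac{a-1}{2h}\Big)-\operatorname{Re}\,e\Big(\frac{a+1}{2h}\Big).\tag{10}$$
All conjugates of $\sin^2(\pi/h)$ are positive. By the Chinese remainder theorem, roots of unity of coprime orders can be conjugated independently.

*Suppose $\lambda$ is a tensor*, with $a=2j+1$. Twist $1$ means $h\mid j(j+1)$. So the orders $p,q$ of the two roots of unity in (10) are coprime, and $pq=h$. We have $a\ne1$, and $a\neq h-1$ because $\theta_J=-1$. Hence $p,q\ge3$.

For every $\ell<p/2$ that is positive and prime to $p$, positivity gives $\cos(2\pi\ell/p)>\cos(2\pi/q)$. Thus
$$\ell/p<1/q\le1/3.$$
Take $\ell=(p-1)/2$ if $p$ is odd, $\ell=p/2-1$ if $4\mid p$, and $\ell=p/2-2$ otherwise. This leaves only $(p,q)=(4,3),(6,5),(10,3)$. Since $h\ge16$, we get $h=30$ and $N=14$. Then $1<a\le15$ and $a^2\equiv1\pmod{120}$ give $a=11$.

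*Suppose $\lambda$ is a spinor.* Then $h=4(r+1)$, and twist $1$ forces $r+1$ to divide the odd number $a^2-1$. So the two roots of unity have orders $8p$ and $8q$, where $p,q$ are odd and coprime and $pq=r+1\ge5$. A primitive eighth root of unity is $(\pm1\pm i)/\sqrt2$. Hence $\sqrt2$ times (10) has the form
$$\pm\operatorname{Re}\xi\pm\operatorname{Im}\xi\pm\operatorname{Re}\eta\pm\operatorname{Im}\eta,$$
where $\xi,\eta$ have orders $p,q$. By hypothesis this stays positive when we fix $i$ and replace $\xi,\eta$ by any roots of the same orders.

By symmetry assume $p\ge5$. Each open quadrant then contains a primitive $p$th root of unity, so we can make the sum of the first two terms less than $-1$. Replacing $\eta$ by $\bar\eta$ if necessary makes the sum of the last two at most $1$. This is a contradiction. ∎

### 4.3 Proof of Theorem B

For odd $N$ at level 1, the three weights have the distinct twists $1,-1,e(N/16)$. So $M$ is diagonal, and $M=I$ by Lemma 1(b). The other cases take four steps.

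**Step 1: for even $N$, the invariants of $(S_G,T_G)$ form the set $\mathcal Z$.** By Lemma 1(a), such an invariant is the indicator function of a subgroup $L\subset G^2$ on which $\theta_g=\theta_{g'}$. Formula (1) for the vacuum entry gives $|L|=4$. Conversely, such a subgroup is its own annihilator under $\kappa\otimes\bar\kappa$ by (F2), so its indicator function commutes with $S_G$.

If $L$ is the graph of an automorphism, that automorphism preserves twists. This gives the permutations in $\mathcal Z$. Otherwise, after transposing, $L$ contains some $(g,0)$ with $g\ne0$. Then $\varepsilon=1$ and $g=J_\pm$. Each $(g_1,g_2)\in L$ satisfies $\theta_{gg_1}=\theta_{g_1}$, which forces $g_1\in\{0,g\}$. So $L=\{0,g\}\times\{0,g'\}$ with $g'=J_\pm$. This settles level 1.

**Step 2: for even $N$ at level 3, every invariant factorises.** We have $T_G^8=I$ and $T_X^n=I$ with $n$ odd. So $T_G\otimes I$ is a power of $T$. Hence $M$ commutes with it and with its conjugate $S_GT_GS_G^{-1}\otimes I$.

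By (F1), $T_G(S_GT_GS_G^{-1})T_G$ is proportional to $S_G^{-1}$. So $M$ commutes with $S_G\otimes I$, and then with $I\otimes S_X$ and $I\otimes T_X$. It follows that $Z=M|_{G\times G}$ and $Y=M|_{X\times X}$ are invariants of the two factors.

For fixed $g,g'$, the block $(M_{gx,g'y})_{x,y\in X}$ is nonnegative, commutes with $S_X$ and has vacuum entry $Z_{gg'}$. If $Z_{gg'}=0$, the block vanishes, by formula (1) for its vacuum entry. If $Z_{gg'}=1$, it equals $Y$, by Lemma 1(a). So $M=Z\otimes Y$. Conversely, every such product is an invariant.

It remains to find the invariants $Y$ on $X$, for both parities of $N$. By Lemma 1(c), Lemma 5 and Lemma 1(b), $Y$ is a permutation unless $N=14$ and $x_{11}$ occurs in its vacuum row or column.

**Step 3: permutations.** A permutation invariant $\pi$ preserves $S$, twists and quantum dimensions. We first reduce to the case $\pi x_3=x_3$.

For odd $N$, $\pi$ fixes $J$, the only nonzero weight with $\operatorname{qd}=1$. So it preserves the set of tensors. The only tensors of dimension $[a]$ are $x_a$ and $Jx_a$, and they have opposite twists. So $\pi$ fixes every tensor.

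For even $N$, the numbers $[a]$ with $0<a<n$ are distinct. So $\pi x_3\ne x_3$ requires $[3]=[n]/2$, that is, $\sin(3\pi/h)=\frac12$ and $N=8$. In that case $x_3,z_+,z_-$ are $2\Lambda_1,2\Lambda_4,2\Lambda_3$. Triality realises all six permutations of them and fixes the rest of $X$. Composing with one of these, we may assume $\pi x_3=x_3$.

Now (8) with $b=3$ shows that $\pi$ preserves $1+2\cos(2\pi a/h)$, which is injective on $0<a\le n$. So $\pi$ is $I$ or $\Pi$.

Both occur. For even $N$, $\Pi$ is the restriction of $C$. For odd $N$, $J$ fixes every $y_a$, so $\chi_{z_+}-\chi_{z_-}$ spans the $J$-odd vectors supported on spinors. By (F2) it is an eigenvector of $S$. It is also an eigenvector of $T$, and $\Pi$ is the reflection in it.

**Step 4: $N=14$.** The twists show that $\{x_1,x_{11}\}$ and $\{x_7,x_{13}\}$ are full classes of equal twist in $X$. By (8), the entries of $S_Xu_1$ and $S_Xu_2$ at a weight with label $a$ are
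$$\sin(\pi a/5)\cos(\pi a/6)\qquad\text{and}\qquad\sin(\pi a/3)\cos(\pi a/10),$$
times a factor that is the same for all $x_a$. Both expressions vanish at $a=3,5,9,15$. Each takes equal values at $1$ and $11$, and equal values at $7$ and $13$. So $S_X$ and $T_X$ preserve the span of $u_1,u_2$. As $\mathcal E$ is twice the orthogonal projection onto this span, it is an invariant.

Let $Y$ be an invariant that is not a permutation. After transposing, $Y\chi_0=\chi_0+t\chi_{x_{11}}$ with $t\ge1$. The vector $S_XY\chi_0=YS_X\chi_0$ is nonnegative, and by (8) its entry at $x_3$ is a positive multiple of $1-t$. So $t=1$, and $YS_X\chi_0=\mathcal ES_X\chi_0$.

Hence only the rows $x_1,x_{11},x_7,x_{13}$ of $Y$ are nonzero. Each has the same inner product with $\operatorname{qd}$ as the corresponding row of $\mathcal E$, and each is supported on its twist class.

- Rows $x_1$ and $x_{11}$ have first entry $1$, so their other entry is $1$.
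- The two entries $c,c'$ of row $x_7$ or $x_{13}$ satisfy $c[7]+c'[13]=[7]+[13]$. Since $[7]<[13]<2[7]$, we get $c=c'=1$.

So $Y=\mathcal E$. ∎

## 5. Comparison with Gannon's lists

**Level 2.** For $d\mid m$ put $c=\gcd(d,m/d)$. Choose $\ell$ with $\ell\equiv-1\pmod{Nd/(mc)}$ and $\ell\equiv1\pmod{N/(dc)}$. Then
$$H_d=\{(a,b):\ c\mid a,\ \ b\equiv\ell a\ (\mathrm{mod}\ N/c)\}.$$
By the Chinese remainder theorem, $\{d,m/d\}\mapsto(m/c,\pm\ell)$ is a bijection onto the parameters of [G, Theorems 2.1, 2.2]. The matrices correspond as follows.

- $A_d$ is his $\mathcal B(m/c,\ell)$ or $\mathcal D(m/c,\ell)$, and our type (b) is his type (b).
- Type (c) consists of $\mathcal B^i,\mathcal B^{ii},\mathcal B^{iii},\mathcal B^{iv}$, in that order.
- For even $k$, the matrices $E,\ 2EF_1,\ 2F_1E$ are $\mathcal D^i,\mathcal D^{ii},\mathcal D^{iii}$.
- For $k=1$, $E$ is the diagram symmetry $\Lambda_1\leftrightarrow\Lambda_4$.

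For odd $k\ge3$, every matrix in [G, Theorem 2.2] has $M_{JJ}=1$, so the eight matrices of type (d) are not listed there. The first example is $D_{36}$. Writing $vw^*$ for $vw^{\mathsf t}$ and $|v|^2$ for $vv^{\mathsf t}$, it is
$$\begin{aligned}E={}&|\chi_0+\chi_{24}|^2+|\chi_{J_-}+\chi_{12}|^2+|\chi_6+\chi_{18}+\chi_{30}|^2+|\chi_{\sigma_-}|^2+|\chi_{J\sigma_-}|^2\\&+\big[(\chi_J+\chi_{24})(\chi_{J_+}+\chi_{12})^*+(\chi_3+\chi_{21}+\chi_{27})\chi_{\sigma_+}^*+(\chi_9+\chi_{15}+\chi_{33})\chi_{J\sigma_+}^*+\text{c.c.}\big].\end{aligned}$$

The omission comes from one step in [G, §4.2]. There it is inferred that if $J_+$ couples to the vacuum in $F_1MF_1$, then $J_+$ or $J_-$ couples to the vacuum in $M$. For odd $k$, the matrix $E$ is a counterexample.

**Level 3.** For odd $N$, $\Pi$ is the simple current invariant $\mathcal I[J_b]$, so Theorem B(a) contains [G, Theorem 2.3].

For even $N$, the conjugation $C$ is $(J_+\leftrightarrow J_-)\otimes\Pi$, and $\mathcal E(D_{7,3})=I\otimes\mathcal E$. The simple current invariants have the form $Z\otimes I$.

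- For $\mathcal I[J_v]$, $Z$ is the transposition $J_+\leftrightarrow J_-$.
- If $r\equiv4\pmod8$, then $\mathcal I[J_s]$ and $\mathcal I[J_c]$ give the other two transpositions.
- If $8\mid r$, then $\mathcal I[J_s]$ gives the indicator function of $\{0,J_+\}^2$.

The products listed in [G, Theorem 2.4] are therefore exactly the level 3 matrices of Theorem B(b).
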